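\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\ICe}{\mathsf{IC}^{\mathrm{ext}}}
\newcommand{\prt}{\mathsf{prt}}
\newcommand{\bprt}{\overline{\mathsf{prt}}}
\newcommand{\srec}{\mathsf{srec}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal lower bounds on information complexity\\ from partition bounds, and applications}
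\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kerenidis, Laplante, Lerays, Roland and Xiao showed that internal information complexity is at least $\Omega(\delta^2)$ times the logarithm of the relaxed partition bound, where $\delta$ is the additional error allowed in that bound. We improve the factor to $\delta$, with the optimal leading constant $1$, for all functions and input distributions. We also show that, up to logarithmic terms, information complexity is at least the integral of this logarithm over all larger errors.

The remaining loss is unavoidable even for total Boolean functions in the prior-free setting. For every $k$ we construct such a function with information complexity $O(k)$ whose relaxed partition bound is $2^{\Theta(k/\eps)}$, simultaneously for all errors $2^{-k}\le\eps\le 1/3$.

As an application we determine when the relaxation can be dropped. The partition bound of Jain and Klauck does give a lower bound on external information complexity, but its logarithm can be exponentially larger than prior-free internal information complexity. In particular, prior-free internal and external information complexity are exponentially separated by a total Boolean function.
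\end{abstract}

\section{Introduction}

The information complexity of a two-party function is the least amount that the players can learn about each other's inputs while computing it. It grew out of work on direct sum theorems \cite{CSWY01,BBCR10}, and it equals the amortized communication cost of the function. This holds both for a fixed input distribution \cite{BR14} and in the prior-free setting, where one protocol must serve all distributions \cite{Bra15}.

Most lower bounds on communication are proved by arguments about rectangles, so one would like to know how much of their strength carries over to information. Braverman and Weinstein \cite{BW12} treated discrepancy. Kerenidis, Laplante, Lerays, Roland and Xiao \cite{KLLRX12} then introduced the relaxed partition bound $\bprt$. It is a weakening of the partition bound $\prt$ of Jain and Klauck \cite{JK10} that still dominates the norm and rectangle methods. Their main theorem states that, for a universal constant $C$ and every function $f$ with output set $\cZ$,
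\begin{equation}\label{eq:old}
\IC_\mu(f,\eps)\ \ge\ \frac{\delta^2}{C}\Big(\log\bprt^\mu_{\eps+3\delta}(f)-\log|\cZ|\Big)-\delta .
\end{equation}
This transfer loses a factor $\delta^2$, and it needs the relaxation. They asked whether the relaxation can be removed. In this paper we determine how much of each loss is necessary.

\subsection{Our results}

For a function $f$ and a distribution $\mu$, write
\[
\Lambda(u)=\max\{0,\ \log\bprt^\mu_u(f)-\log|\cZ|\}.
\]
This is a nonincreasing function of the error $u$, and it vanishes for $u\ge1$.

\begin{theorem}\label{thm:main}
For every (possibly partial) function $f$, every distribution $\mu$, and all $\eps\in[0,1]$ and $\delta\in(0,1]$,
\begin{equation}\label{eq:point}
\IC_\mu(f,\eps)\ \ge\ \delta\,\Big(\lambda-3\log(\lambda+2)-\log\tfrac{8}{\delta}\Big),\qquad\text{where }\lambda=\Lambda(\eps+\delta).
\end{equation}
Moreover, with $I=\IC_\mu(f,\eps)$,
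\begin{equation}\label{eq:integral}
I+3\log(I+2)+7\ \ge\ \int_\eps^1\Lambda(u)\,du .
\end{equation}
\end{theorem}

Inequality \eqref{eq:point} implies \eqref{eq:old}, because \eqref{eq:old} is vacuous unless $\lambda>C/\delta$. The leading constants in \eqref{eq:point} and \eqref{eq:integral} are optimal whenever $\eps+\delta<1$, and the term $\log|\cZ|$ is necessary (Section~\ref{sec:constant}). For prior-free information complexity we obtain the following.

\begin{corollary}\label{cor:free}
For every $f$ and $0<\eps\le1/3$, we have $\log\bprt_\eps(f)\le\log|\cZ|+O\big((\IC(f,\eps)+1)/\eps\big)$.
\end{corollary}

For a fixed distribution, a loss of $1/\eps$ is explained by hard inputs of probability about $\eps$. In the prior-free setting there are no rare inputs. Since the error of a protocol can be reduced to $\eps$ by $O(\log(1/\eps))$ repetitions, one might expect a logarithmic loss there. Our second theorem shows that Corollary~\ref{cor:free} is tight.

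\begin{theorem}\label{thm:tight}
For every integer $k\ge6$ there is a total Boolean function $F$ with $\IC(F,2^{-k})=O(k)$ and
\[
\log\bprt_\eps(F)=\Theta(k/\eps)\qquad\text{for all }\eps\in[2^{-k},1/3].
\]
The implied constants are universal.
\end{theorem}

The range of $\eps$ is the largest possible, up to the constant in the exponent. Indeed, by Braverman's compression \cite{Bra15}, a Boolean function with bounded-error information complexity $O(k)$ has bounded-error communication complexity $2^{O(k)}$. It therefore satisfies $\log\bprt_\eps\le2^{O(k)}\log(1/\eps)$.

\paragraph{Technique.}
Theorem~\ref{thm:main} comes from a sharper compression to zero-communication protocols. Each player holds a list of candidate transcripts, and the lists have one common element on average. Subsampling finds that element at a price equal to the product of the list sizes. We let the two sizes depend on the candidate and constrain only their product. A single random variable, with mean at most the information cost, then governs the compression.

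For Theorem~\ref{thm:tight} we start from the pointer jumping problem of Rao and Sinha \cite{RS18}. A good instance of it costs $O(k)$ bits of information, and an arbitrary instance costs $O(k/\eps)$. We take $\Theta(1/\eps)$ instances and add to the input a proof that all but two of them are good. Checking the proof and solving a random instance is then cheap on \emph{every} input. The main new ingredient is a proof system in which rectangles cannot tell which instances have been excused. This lets us change the instances one at a time in a hybrid argument, and a small relaxed partition with error $\eps$ notices each change only with weight $O(\eps)$. A cheat sheet then makes the function total and Boolean.

\paragraph{Applications.}
The answer to the question of \cite{KLLRX12} depends on the notion of information. For external information the relaxation can be removed, and so can the term $\log|\cZ|$.

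\begin{theorem}\label{thm:ext}
For all $f$, $\mu$, $\eps\ge0$ and $\delta>0$, we have $\ICe_\mu(f,\eps)\ge\frac\delta4\big(\log\prt^\mu_{\eps+\delta}(f)-7\big)$.
\end{theorem}

For internal information it cannot be removed, even in the prior-free setting.

\begin{corollary}\label{cor:sep}
The function $F$ of Theorem~\ref{thm:tight} has $\IC(F,1/4)=O(k)$, whereas $\log\prt_{1/3}(F)\ge k2^k$ and $\ICe(F,1/4)=\Omega(k2^k)$.
\end{corollary}

\subsection{Related work}

Prabhakaran and Prabhakaran \cite{PP16} obtained a factor $\delta$ in front of $\log\bprt$ for \emph{external} information, with an additive loss of $\delta\log\log(|\cX||\cY|)+3$. Theorem~\ref{thm:main} applies to the smaller, internal quantity, Theorem~\ref{thm:ext} replaces $\bprt$ by $\prt$, and neither depends on the input length. Gao, Yao and Zhou \cite{GYZ26} recently compressed protocols with internal information $I$ and communication $C$ to $O\big((1+I\log(2+\frac{C}{1+I}))/\delta\big)$ bits, with error $\delta$. That bound is linear in $1/\delta$, but it depends on $C$, which the definition of information complexity does not restrict.

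Ganor, Kol and Raz \cite{GKR16a} separated information from communication for a Boolean function under a fixed distribution, using relative discrepancy. Rao and Sinha \cite{RS18} gave a simpler example. Fontes et al.\ \cite{FJK16} related relative discrepancy to the partition bound, which settles the \emph{distributional} form of the question of \cite{KLLRX12} in the negative. They also showed that relative discrepancy gives no prior-free separation. A prior-free separation of information from communication for a search problem appears in \cite{GKR16b}. Braverman and Minzer \cite{BM21} separated internal from external information under a fixed distribution, by applying relative discrepancy to external information. Their argument is the closest precursor of Theorem~\ref{thm:ext}.

Our construction uses several known ideas. Witness indistinguishability is due to Feige and Shamir \cite{FS90}, and proving a disjunction through secret sharing goes back to \cite{CDS94}. The passage from resilience against parities to resilience against two-party protocols appears in \cite{GIMSS16}, and bounded independence is combined with noise in \cite{HLV18}. Cheat sheets were introduced in \cite{ABK16} and adapted to communication in \cite{ABB16}. Additively shared cheat sheets, checked by fully linear proofs \cite{BBCGI19}, are due to Gavinsky \cite{Gav26}; see also \cite{WW26}.

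\section{Preliminaries}

\subsection{Notation and information theory facts}

All input and output sets are finite. Logarithms and the divergence $D(\cdot\|\cdot)$ are in base $2$. We write $r^+=\max\{r,0\}$ and $\log^+r=(\log r)^+$. We will twice use the function
\[
\phi(r)=\ln r-1+1/r,
\]
which is nonnegative for all $r>0$.

A \emph{product function} is a function $g(x,y)=a(x)b(y)$ where $a$ and $b$ take values in $[0,1]$. It is an average of indicators of rectangles, namely of $\{a>\alpha\}\times\{b>\beta\}$ for independent uniform $\alpha,\beta\in[0,1]$. For nonnegative reals $a,b,\bar a,\bar b$ we have
\begin{equation}\label{eq:prod}
ab\ \ge\ \min\{a,\bar a\}\min\{b,\bar b\}\ \ge\ \bar a\bar b-\bar b\,(\bar a-a)^+-\bar a\,(\bar b-b)^+ .
\end{equation}

\begin{fact}\label{fact:few}
Let $a\in[0,1]$ be a function of independent random variables $U_1,\dots,U_d$, with mean $\bar a>0$. Let $a_j=\E[a\mid U_j]$. Then $\sum_j\big(\E(\bar a-a_j)^+\big)^2\le\frac12\,\bar a^2\ln(1/\bar a)$.
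\end{fact}

\begin{proof}
Tilt the law of $(U_1,\dots,U_d)$ by the density $a/\bar a$. The new law has divergence at most $\log(1/\bar a)$ from the old one. Since the old law is a product, the divergences of the marginals sum to at most this much. The $j$th marginal moves by exactly $\E(\bar a-a_j)^+/\bar a$ in statistical distance. Now apply Pinsker's inequality.
\end{proof}

\subsection{Information complexity}

Let $f$ be a possibly partial function from $\cX\times\cY$ to $\cZ$. An output $z$ is \emph{correct} on $(x,y)$ if $f(x,y)=z$ or if $f(x,y)$ is undefined. Protocols may use public and private coins and have finitely many transcripts. The transcript $\Pi$ includes the public coins and determines the output. Its law on input $(x,y)$ is denoted $P_{xy}$.

\begin{definition}
For $(X,Y)\sim\mu$, let $\IC_\mu(\pi)=I(X;\Pi\mid Y)+I(Y;\Pi\mid X)$. Then:
\begin{enumerate}
\item $\IC_\mu(f,\eps)$ is the infimum of $\IC_\mu(\pi)$ over protocols with error at most $\eps$ under $\mu$;
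\item $\IC(f,\eps)$ is the infimum of $\max_\mu\IC_\mu(\pi)$ over protocols with error at most $\eps$ on every input.
\end{enumerate}
The external quantities $\ICe_\mu(f,\eps)$ and $\ICe(f,\eps)$ are defined in the same way from $I(XY;\Pi)$.
\end{definition}

To bound information from above we use \emph{predictors}. A predictor for Alice is a strategy for Bob's side of the protocol that depends on $x$ instead of $y$. Let $Q_x$ be the law of the transcript when Alice plays against it, and define $Q_y$ symmetrically. The \emph{cost} of the input $(x,y)$ is $D(P_{xy}\|Q_x)+D(P_{xy}\|Q_y)$.

By the chain rule, the cost is the expected sum, over the messages, of the divergence between the true and the predicted law of the message. In particular, a message of $c$ bits that is predicted to be uniform contributes at most $c$. We have $I(Y;\Pi\mid X)\le\E\,D(P_{XY}\|Q_X)$, and symmetrically. Hence if every input has cost at most $c$, then $\IC_\mu(\pi)\le c$ for every $\mu$.

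\section{Zero-communication protocols and the partition bounds}

\subsection{Weighted rectangles}

A \emph{weighting} $w$ assigns a weight $w_{R,z}\ge0$ to each rectangle $R\subseteq\cX\times\cY$ and each $z\in\cZ$. Its \emph{size} is $|w|=\sum_{R,z}w_{R,z}$. Put $w_z(x,y)=\sum_{R\ni(x,y)}w_{R,z}$. The \emph{coverage} of $(x,y)$ is $\sum_zw_z(x,y)$, and its \emph{correct coverage} is the same sum restricted to correct $z$.

A weighting describes a zero-communication protocol with abort. The players publicly draw $(R,z)$ with probability $w_{R,z}/|w|$. Each outputs $z$ if their input lies in their side of $R$, and aborts otherwise.

\begin{definition}[\cite{JK10,KLLRX12}]
The \emph{relaxed partition bound} $\bprt^\mu_\eps(f)$ is the least size of a weighting whose coverage is at most $1$ on all of $\cX\times\cY$ and whose correct coverage has $\mu$-average at least $1-\eps$. The \emph{partition bound} $\prt^\mu_\eps(f)$ is defined likewise, with coverage exactly $1$ everywhere. In $\bprt_\eps(f)$ and $\prt_\eps(f)$, the correct coverage must be at least $1-\eps$ on every input.
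\end{definition}

By the minimax theorem, $\bprt_\eps(f)=\max_\mu\bprt^\mu_\eps(f)$ and $\prt_\eps(f)=\max_\mu\prt^\mu_\eps(f)$.

\subsection{Compression lemma}

\begin{lemma}[Compression lemma]\label{lem:compress}
For every protocol $\pi$ and distribution $\mu$ there is a random variable $S\ge0$, jointly distributed with $(X,Y,\Pi)$, such that $\E S\le\IC_\mu(\pi)$ and the following holds. For all $s\ge0$ and $\eta\in(0,1]$ there is a weighting $w$ with coverage at most $1$ everywhere such that
\[
|w|\le\frac{4}{\eta}\,|\cZ|\,(s+2)^2\,2^s
\qquad\text{and}\qquad
w_z(x,y)\ge(1-\eta)\Pr[\pi\text{ outputs }z,\ S\le s\mid X=x,Y=y]
\]
for all $z$ and all $(x,y)$ in the support of $\mu$.
\end{lemma}

The proof is in Section~\ref{sec:compress}.

\subsection{The lower bound on information complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove both inequalities with $I=\IC_\mu(\pi)$ in place of $\IC_\mu(f,\eps)$, for every protocol $\pi$ of error at most $\eps$. The weighting of Lemma~\ref{lem:compress} has average correct coverage at least $1-\eps-\Pr[S>s]-\eta$. Therefore
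\begin{equation}\label{eq:tail}
\Lambda\big(\eps+\Pr[S>s]+\eta\big)\ \le\ s+2\log(s+2)+\log(4/\eta).
\end{equation}

For \eqref{eq:point}, take $\eta=\delta/(\lambda+2)$ and $s=\lambda-3\log(\lambda+2)-\log(4/\delta)$. We may assume $s>0$. Since $s<\lambda$, the right side of \eqref{eq:tail} is less than $\lambda=\Lambda(\eps+\delta)$. As $\Lambda$ is nonincreasing, this forces $\Pr[S>s]>\delta-\eta$. Hence $I\ge\E S\ge(\delta-\eta)s\ge\delta(s-1)$, which is \eqref{eq:point}.

For \eqref{eq:integral}, let $s(u)=\min\{s\ge0:\Pr[S>s]\le u\}$ for $0<u<1$. Then $\int_0^1s(u)\,du=\E S\le I$. Put $\theta=1/(I+2)$ and apply \eqref{eq:tail} with $s=s(u)$ and $\eta=\theta u$:
\[
\Lambda\big(\eps+(1+\theta)u\big)\le s(u)+2\log(s(u)+2)+\log(I+2)+2+\log(1/u).
\]
Integrating over $u$ and using Jensen's inequality gives
\[
\int_\eps^1\Lambda(u)\,du\le(1+\theta)\big(I+3\log(I+2)+2+\log e\big).
\]
This is at most $I+3\log(I+2)+7$, because $2+\log e<3.5$, $\theta(I+3.5)\le1.75$ and $3\theta\log(I+2)\le1.6$.
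\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Since $\eps\le1/3$, a majority vote over a universal constant number of independent runs reduces the error from $\eps$ to $\eps/2$. Information cost is subadditive over such runs. Hence $\IC_\mu(f,\eps/2)=O(\IC(f,\eps))$ for every $\mu$. Apply \eqref{eq:point} with both parameters equal to $\eps/2$, and maximize over $\mu$.
\end{proof}

\subsection{The leading constant is optimal}\label{sec:constant}

Fix $\eps\ge0$ and $\delta>0$ with $\eps+\delta<1$. Let $q$ be a large prime and $\theta=\eps+\delta+3/q$. Let $f$ be the inner product on $\F_q^m$, extended by the value $0$ when either player holds an extra symbol $*$. Under $\mu$, the input is uniform in $\F_q^m\times\F_q^m$ with probability $\theta$, and is $(*,*)$ otherwise.

In our protocol Alice first says whether she holds $*$. If she does not, then with probability $1-\eps/\theta$ she sends her vector and Bob announces the answer. In all other cases the output is $0$. Thus $\IC_\mu(f,\eps)\le(\delta+3/q)(m+1)\log q$.

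For uniform vectors, Lindsey's lemma gives, for every rectangle $R$ and every $z$,
\[
\Pr[R\text{ and }\langle x,y\rangle=z]\ \le\ \Pr[R]/q+\sqrt{\Pr[R]\,q^{-m}}\ \le\ 2\Pr[R]/q+q^{1-m}.
\]
So a weighting with coverage at most $1$ has average correct coverage at most $1-\theta+2/q+|w|q^{1-m}$. Error $\eps+\delta$ then requires $|w|\ge q^{m-2}$. It follows that
\[
\int_\eps^1\Lambda(u)\,du\ \ge\ \delta\,\Lambda(\eps+\delta)\ \ge\ \delta(m-3)\log q .
\]
As $q,m\to\infty$, both parts of Theorem~\ref{thm:main} become tight up to a factor $1+o(1)$.

To see that the term $\log|\cZ|$ is needed, take $f(x,y)=x$ and let $\mu$ be uniform on the diagonal. Then $\IC_\mu(f,0)=0$. A labelled rectangle is correct on at most one diagonal point, so $\bprt^\mu_u(f)\ge(1-u)|\cZ|$.

\section{The zero-communication protocol}\label{sec:compress}

In this section we prove Lemma~\ref{lem:compress}. The sampling space is the one used in \cite{BW12,KLLRX12}.

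\subsection{The sampling space}

Write $P_{xy}(t)=a_t(x)b_t(y)$ for each transcript $t$, with nonnegative factors. Let $\tilde b_t(x)=\E[b_t(Y)\mid X=x]$ and $\tilde a_t(y)=\E[a_t(X)\mid Y=y]$. For inputs of probability zero, choose the conditional laws arbitrarily. Then $P_x(t)=a_t(x)\tilde b_t(x)$ and $P_y(t)=\tilde a_t(y)b_t(y)$ are probability distributions for all $x$ and $y$, and
\[
\IC_\mu(\pi)=\E\big[D(P_{XY}\|P_X)+D(P_{XY}\|P_Y)\big].
\]

Let $\Omega$ be the set of triples $(t,\alpha,\beta)$ with $\alpha,\beta>0$. Equip it with the product $|\cdot|$ of counting measure and Lebesgue measure. Let $\Omega_z$ be the part of $\Omega$ where $t$ has output $z$. The set
\[
C_{xy}=\{(t,\alpha,\beta):\alpha\le a_t(x),\ \beta\le b_t(y)\}
\]
has measure $1$. We generate $\Pi$ by drawing $(\Pi,\alpha,\beta)$ uniformly from $C_{XY}$, and we define
\[
S_A=\log^+\frac{\beta}{\tilde b_\Pi(X)},\qquad S_B=\log^+\frac{\alpha}{\tilde a_\Pi(Y)},\qquad S=S_A+S_B .
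\]

Given $(x,y,t)$, the ratio $\beta/\tilde b_t(x)$ is uniform on $(0,r]$, where $r=P_{xy}(t)/P_x(t)$. The mean of its $\ln^+$ equals $\phi(r)$ if $r\ge1$, and equals $0\le\phi(r)$ otherwise. Under $t\sim P_{xy}$ we have $\E[1/r]\le1$, so
\[
\E[S_A\mid x,y]\ \le\ \E[\phi(r)]\log e\ \le\ \E[\log r]\ =\ D(P_{xy}\|P_x).
\]
The same argument applies to $S_B$. Hence $\E S\le\IC_\mu(\pi)$.

\subsection{Description and analysis of the protocol}

Fix $s$ and $\eta$. For $i=0,\dots,\lceil s\rceil$ and all $x,y$, define
\begin{align*}
A^i_x&=\big\{(t,\alpha,\beta):\ \alpha\le a_t(x),\ \lceil\log^+(\beta/\tilde b_t(x))\rceil=i\big\},\\
B^i_y&=\big\{(t,\alpha,\beta):\ \beta\le b_t(y),\ \alpha\le2^{s+1-i}\,\tilde a_t(y)\big\},
\end{align*}
with the convention $\beta/0=\infty$. There are at most $s+2$ values of $i$, and we have $|A^i_x|\le2^i$ and $|B^i_y|=2^{s+1-i}$. For fixed $(x,y)$, the sets $A^i_x\cap B^i_y$ are disjoint subsets of $C_{xy}$. They cover every point of $C_{xy}$ with $S\le s$, since for $i=\lceil S_A\rceil$ such a point has $S_B\le s+1-i$.

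The players publicly draw a Poisson process on $\Omega$ with intensity
\[
p=\frac{\eta}{(s+2)\,2^{s+2}} .
\]
Let $R_{i,z}$ be the random rectangle of all $(x,y)$ such that each of $A^i_x\cap\Omega_z$ and $B^i_y\cap\Omega_z$ contains a point of the process. Set
\[
w_{R,z}=\frac{1-\eta/2}{p}\sum_i\Pr[R_{i,z}=R].
\]
Then $|w|\le|\cZ|(s+2)/p$, which is the required size.

Fix any $(x,y)$, and let $m_{i,z}=|A^i_x\cap B^i_y\cap\Omega_z|$. Note that $\sum_{i,z}m_{i,z}\le1$. Two sets are both hit exactly when their intersection is hit or both of their differences are hit. Disjoint sets are hit independently, so
\[
(1-p/2)\,p\,m_{i,z}\ \le\ \Pr[(x,y)\in R_{i,z}]\ \le\ p\,m_{i,z}+p^2\,|A^i_x\cap\Omega_z|\,|B^i_y\cap\Omega_z| .
\]
By the upper bound, the coverage of $(x,y)$ is at most
\[
(1-\eta/2)\big(1+p(s+2)2^{s+1}\big)=(1-\eta/2)(1+\eta/2)\le1 .
\]
By the lower bound, $w_z(x,y)\ge(1-\eta)\sum_im_{i,z}$. Finally, $\sum_im_{i,z}\ge\Pr[\pi\text{ outputs }z,\ S\le s\mid x,y]$ for $(x,y)$ in the support of $\mu$. This proves Lemma~\ref{lem:compress}. \qed

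\section{Optimality for total Boolean functions}

Fix integers $6\le j\le k$, and let $\eps=2^{-j}$. We first construct a function for this one value of $\eps$.

\begin{proposition}\label{prop:one}
There is a total Boolean function $F_j$ with the following properties.
\begin{enumerate}
\item It has a protocol with error at most $2^{-k}$ and cost $O(k)$ on every input.
\item Every weighting that has coverage in $[1-\eps,1]$ and correct coverage at least $2/3$ on every input has size greater than $2^{k/\eps}$.
\end{enumerate}
\end{proposition}

We use the following parameters:
\begin{gather*}
L=k/\eps,\qquad N=\lfloor1/(60\eps)\rfloor,\qquad K=4000(L+7),\qquad \tau=\eps\,2^{-L}4^{-K},\qquad \rho=2^{-k-2},\\
n=16/\tau^2,\qquad d=\lceil2\eps^{-2}\ln(8/\tau)\rceil,\qquad m=\lceil\rho^{-1}\ln(4/\tau)\rceil .
\end{gather*}
Let $\F$ be the smallest field of characteristic $2$ with $|\F|\ge(m+2)/\rho$. Since $\log(1/\tau)=O(k/\eps)$, we have
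\begin{equation}\label{eq:sizes}
K,\ d,\ |\F|\le2^{O(k)},\qquad \eps\log n=O(k),\qquad N\ge1/(120\eps),\qquad\rho\le\eps/4 .
\end{equation}

\subsection{A single instance}

The distributions in this subsection are those of Rao and Sinha \cite{RS18}, with a larger output set. Consider the tree whose vertices are the strings over $\Z_d$ of length at most $n$. A \emph{labelling} assigns an element of $\Z_d$ to each internal vertex and an element of $\Z_K$ to each leaf. An \emph{instance} is a pair $(x,y)$ of labellings. We write $x_J$ for the labels at depth $J$, and $x_{<J}$ for those at smaller depths.

The distribution $q$ on instances is generated as follows. Choose $J\in\{0,\dots,n-1\}$ and $x$ independently and uniformly. Let $y_{<J}=x_{<J}$, and choose the rest of $y$ independently and uniformly.

Let $\Gamma$ be the set of vertices that have a prefix of the form $v\circ(x(v)+y(v))$ with $|v|=J$. It is determined by $J,x_J,y_J$. For $\ell\in\Z_K$, the distribution $p_\ell$ is obtained from $q$ by overwriting $y$ on $\Gamma$. We set $y(v)=x(v)$ at the internal vertices of $\Gamma$, and $y(v)=x(v)+\ell$ at its leaves. An instance is \emph{$\ell$-good} if it is in the support of $p_\ell$, and \emph{good} if it is $\ell$-good for some $\ell$.

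The first lemma is a relative discrepancy bound in the sense of \cite{GKR16a}. We give a direct proof with the parameters we need.

\begin{lemma}\label{lem:base}
For every $\ell$ and every product function $g$, we have $\E_{p_\ell}\,g\ge(1-\eps)\,\E_q\,g-\tau/2$.
\end{lemma}

\begin{proof}
Write $g=a(x)b(y)$ and work under $p_\ell$. Let $W=(J,x_{<J})$. Let $a_0,a_1,a_2$ be the conditional expectations of $a(x)$ given $W$, given $(W,x_J,y_J)$, and given $(W,x_J,y_J,x|_\Gamma)$ respectively. Define $b_0,b_1,b_2$ from $b(y)$ by the same conditionings.

Given $W$, the layers $x_J$ and $y_J$ are independent and uniform. Given $(W,x_J,y_J)$, the deeper labels of $x$ are uniform, and so are those of $y$. Thus $a_1$ depends only on $(W,x_J)$, and $b_1$ only on $(W,y_J)$. Given also $x|_\Gamma$, which determines $y|_\Gamma$, all remaining labels are independent and uniform. It follows that
\[
\E_{p_\ell}\,g=\E[a_2b_2],\qquad \E_q\,g=\E[a_1b_1]=\E[a_1b_0]=\E[a_0b_1].
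\]
Let $\Delta=(a_1-a_2)^+$. By \eqref{eq:prod} and symmetry, it suffices to show that
\begin{equation}\label{eq:half}
\E[b_1\Delta]\le\tfrac\eps2\,\E[a_1b_0]+\tau/4 .
\end{equation}

The labelling $y$ is uniform and independent of $J$. The difference $b_1-b_0$ is the increment at depth $J$ of the Doob martingale of $b(y)$ that exposes $y$ layer by layer. These increments are orthogonal, and $b(y)$ has variance at most $1/4$. Hence $\E|b_1-b_0|\le1/(2\sqrt n)=\tau/8$, and so $\E[b_1\Delta]\le\E[b_0\Delta]+\tau/8$.

Now fix $(W,x_J)$. Adding the same $c\in\Z_d$ to all entries of $y_J$ preserves its law. The $d$ sets $\Gamma$ obtained in this way partition the vertices of depth greater than $J$. Apply Fact~\ref{fact:few} to the restrictions of $x$ to these $d$ sets, and then Cauchy--Schwarz. If $a_1\ge\tau/8$, this gives
\[
\E[\Delta\mid W,x_J]\ \le\ a_1\sqrt{\frac{\ln(1/a_1)}{2d}}\ \le\ \frac\eps2\,a_1 .
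\]
If $a_1<\tau/8$, then $\Delta<\tau/8$. Therefore $\E[b_0\Delta]\le\frac\eps2\E[a_1b_0]+\tau/8$, which proves \eqref{eq:half}.
\end{proof}

The next protocol is a variant of the noisy walks of \cite{GKR16a,RS18}. It is tuned so that we also control its cost on instances that are not good.

\begin{lemma}\label{lem:walk}
There is a protocol that outputs $\ell$ with probability at least $1-2\rho$ on every $\ell$-good instance. For suitable predictors, its cost is $O(k)$ on every good instance and $O(k/\eps)$ on every instance.
\end{lemma}

\begin{proof}
The players walk down from the root. At an internal vertex $v$, a public coin selects one of two steps.
\begin{itemize}
\item With probability $\eps$ they perform a \emph{check}: both send their labels of $v$. If the labels differ, this is an \emph{alarm}. At the second alarm they stop and output $\bot$.
\item Otherwise they perform a \emph{noisy step}. Using private coins, each sends their label with probability $1-\rho$, and a uniform element of $\Z_d$ with probability $\rho$.
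\end{itemize}
They then move to the child indexed by the sum of the two messages. At a leaf $v$ they exchange labels and output $y(v)-x(v)$.

Alice predicts Bob as follows. In a noisy step, he acts as if his label were $x(v)$. In a check, he sends $x(v)$ with probability $1-1/n$ and a uniform element otherwise. At a leaf, he sends a uniform element. Bob's predictor is symmetric.

Call an internal vertex a \emph{conflict} if $x(v)\ne y(v)$. A visited internal vertex that is not a conflict contributes at most $-\log(1-1/n)\le2/n$ to $D(P_{xy}\|Q_x)$. The leaf contributes at most $\log K$. A visited conflict contributes, in expectation over the public coin, at most $\log(d/\rho)+\eps\log(dn)$. By \eqref{eq:sizes}, the cost is therefore $O(k)\cdot(1+\E T)$, where $T$ is the number of conflicts visited.

Each visited conflict raises an alarm with probability $\eps$. Hence $\E T\le2/\eps$ on every instance, and the same bound holds for the conflicts after any given point of the walk.

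Now let the instance be $\ell$-good, and let $J$ be a depth witnessing this. There is no conflict above depth $J$. With probability at least $1-2\rho$, both messages at depth $J$ are the true labels. The walk then enters $\Gamma$, meets no further conflict, and outputs $\ell$. Hence $\E T\le1+2\rho\cdot2/\eps\le2$.
\end{proof}

\subsection{Proofs that hide their witness}

We say that a vector or matrix over $\F$ is \emph{shared} if it is the sum of a part known to Alice and a part known to Bob. Anything known to one player is shared. The players can evaluate a public linear form on shared data with $O(\log|\F|)=O(k)$ bits.

For shared $\alpha,\beta,M$, they can test $\alpha=\beta$ by comparing $r^\top\alpha$ with $r^\top\beta$. They can test $M=\alpha\beta^\top$ by comparing $r^\top Mr'$ with $(r^\top\alpha)(\beta^\top r')$. Here $r,r'$ are public uniform vectors. A true identity always passes, and a false one passes with probability at most $2/|\F|$.

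The next lemma provides a proof that two sets intersect. Each player's part of the proof is computed without knowledge of the other player's set, and product functions cannot tell which common element was used.

\begin{lemma}\label{lem:hide}
Let $\Sigma$ be a finite set. There are a finite set $\cU$, a random variable $\omega$, and maps $u(A,s,\omega)$ and $u'(B,s,\omega)$ into $\cU$, defined for $A,B\subseteq\Sigma$ and $s\in\Sigma$. There is also a public-coin test with $O(k)$ bits of communication, in which Alice holds $(A,u)$ and Bob holds $(B,u')$. They satisfy the following.
\begin{enumerate}
\item If $A\cap B=\emptyset$, then for all $u,u'\in\cU$ the test accepts with probability at most $\rho$.
\item If $s\in A\cap B$, then for every value of $\omega$ the test accepts $u(A,s,\omega),\,u'(B,s,\omega)$ with probability at least $1-\rho$.
\item If $s,s'\in A\cap B$ and $g$ is a product function on $\cU\times\cU$, then $\E_\omega\,g\big(u(A,s,\omega),u'(B,s,\omega)\big)$ changes by at most $\tau/2$ when $s$ is replaced by $s'$.
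\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\F^\Sigma\times\F^{\Sigma\times\Sigma}\times\F^{\Sigma\times\Sigma}$. An element of $\cU$ consists of a polynomial over $\F$ of degree less than $m$ for each $\sigma\in\Sigma$, and a \emph{block} in $G$ for each $e\in\F$. Denote Alice's polynomials and blocks by $Z^A_\sigma$ and $u_e$, and Bob's by $Z^B_\sigma$ and $u'_e$. Let $\alpha,\alpha'\in\F^\Sigma$ be the indicator vectors of the complements of $A$ and $B$.

\emph{The test.} Choose $e\in\F$ uniformly and write $u_e+u'_e=(\beta,M,M')$. Test each of the following identities, and accept if all of them pass:
\begin{equation}\label{eq:test}
\sum_\sigma\beta_\sigma=e^m,\quad M=\alpha\beta^\top,\quad M'=\alpha'\beta^\top,\quad
(M_{\sigma\sigma})_\sigma=(Z^A_\sigma(e))_\sigma,\quad (M'_{\sigma\sigma})_\sigma=(Z^B_\sigma(e))_\sigma .
\end{equation}

\emph{Item 1.} Suppose that $A\cap B=\emptyset$ and that all of \eqref{eq:test} holds at $e$. Then $\beta_\sigma=Z^A_\sigma(e)$ for $\sigma\notin A$, and $\beta_\sigma=Z^B_\sigma(e)$ for $\sigma\in A$. Hence
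\[
e^m=\sum_{\sigma\notin A}Z^A_\sigma(e)+\sum_{\sigma\in A}Z^B_\sigma(e).
\]
The right side is a fixed polynomial of degree less than $m$, so this holds for at most $m$ values of $e$. The test therefore accepts with probability at most $(m+2)/|\F|\le\rho$.

\emph{The honest proofs.} The variable $\omega$ has three independent parts:
\begin{itemize}
\item polynomials $(Z_\sigma)_{\sigma\in\Sigma}$ of degree less than $m$, uniform subject to $\sum_\sigma Z_\sigma=0$;
\item independent uniform masks $r_e\in G$, for $e\in\F$;
\item noise $(\xi_e)_{e\in\F}$: choose a uniform set $E\subseteq\F$ of size $\rho|\F|$, let the $\xi_e$ be independent and uniform in $G$ for $e\in E$, and let $\xi_e=0$ otherwise.
\end{itemize}
Define $\beta^e\in\F^\Sigma$ by $\beta^e_\sigma=Z_\sigma(e)+\one[\sigma=s]\,e^m$. Alice receives $Z^A_\sigma=\alpha_\sigma Z_\sigma$, Bob receives $Z^B_\sigma=\alpha'_\sigma Z_\sigma$, and their blocks are
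\[
u_e=r_e+\big(\beta^e,\ \alpha(\beta^e)^\top,\ 0\big),\qquad
u'_e=r_e+\big(0,\ 0,\ \alpha'(\beta^e)^\top\big)+\xi_e .
\]
Alice's part depends only on $(A,s,\omega)$, and Bob's only on $(B,s,\omega)$.

\emph{Item 2.} Since the characteristic is $2$, we have $u_e+u'_e=c_e+\xi_e$, where $c_e=(\beta^e,\alpha(\beta^e)^\top,\alpha'(\beta^e)^\top)$. If $s\in A\cap B$, then $\alpha_s=\alpha'_s=0$, and \eqref{eq:test} holds for every $e\notin E$.

\emph{Item 3.} Let $s\ne s'$, and condition on all $Z_\sigma$ with $\sigma\notin\{s,s'\}$. This fixes the polynomials held by both players. So $g$ becomes a product function $a\cdot b$ of their blocks, with $a,b:G^\F\to[0,1]$. Averaging over the masks gives
\[
\E\,g=\sum_\chi\hat a(\chi)\,\hat b(\chi)\ \E\chi(c)\ \E\chi(\xi),
\]
where $\chi$ ranges over the characters of $G^\F$. By Cauchy--Schwarz and Parseval, $\sum_\chi|\hat a(\chi)\hat b(\chi)|\le1$. Only the factor $\E\chi(c)$ depends on the witness. Let $T\subseteq\F$ be the set of blocks on which $\chi$ is nontrivial.

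If $|T|>m$, then $\E\chi(\xi)=\Pr[E\cap T=\emptyset]\le(1-\rho)^m\le\tau/4$.

If $|T|\le m$, choose a polynomial $h$ of degree less than $m$ with $h(e)=e^m$ for all $e\in T$. Adding $h$ to both $Z_s$ and $Z_{s'}$ preserves their conditional law. It turns the vectors $(\beta^e)_{e\in T}$ for the witness $s$ into those for the witness $s'$. So $\E\chi(c)$ is the same for the two witnesses.

Summing over $\chi$, the two values of $\E\,g$ differ by at most $\tau/2$.
\end{proof}

\subsection{Many instances}

Let $\Sigma$ be the set of $N$-tuples of good instances. For a tuple $\bx=(x^1,\dots,x^N)$ of labellings, let $A_\bx\subseteq\Sigma$ consist of the tuples whose labellings for Alice agree with $\bx$ in all but at most one coordinate. Define $B_\by$ in the same way for Bob. If $A_\bx\cap B_\by\ne\emptyset$, then all but at most two of the instances $(x^i,y^i)$ are good.

In the \emph{address problem}, Alice holds $X=(\bx,u)$ and Bob holds $Y=(\by,u')$, where $u,u'\in\cU$. For $\vec\ell\in\Z_K^N$, define a distribution $\nu_{\vec\ell}$ on these inputs as follows. Draw the instances $(x^i,y^i)\sim p_{\ell_i}$ independently, and let $s\in\Sigma$ be their tuple. Draw an independent $\omega$, and put $u=u(A_\bx,s,\omega)$ and $u'=u'(B_\by,s,\omega)$. We write $\nu_\ell$ for $\nu_{(\ell,\dots,\ell)}$, and $D_\ell$ for its support.

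\begin{lemma}\label{lem:address}
There is a protocol with cost $O(k)$ on every pair $(X,Y)$ that outputs $\ell$ with probability at least $1-3\rho$ on every pair in $D_\ell$. In particular, the sets $D_\ell$ are disjoint.
\end{lemma}

\begin{proof}
Run the test of Lemma~\ref{lem:hide} on $(A_\bx,u)$ and $(B_\by,u')$. If it rejects, output $\bot$. Otherwise choose a public uniform $i\in\{1,\dots,N\}$ and run the protocol of Lemma~\ref{lem:walk} on $(x^i,y^i)$. Correctness follows from the two lemmas.

The test costs $O(k)$ when its messages are predicted to be uniform. If $A_\bx\cap B_\by=\emptyset$, the walk takes place with probability at most $\rho$, and it contributes $O(\rho k/\eps)$. Otherwise it contributes $O(k)+\frac2N\cdot O(k/\eps)$. Both quantities are $O(k)$ by \eqref{eq:sizes}.
\end{proof}

In contrast, a small family of product functions with nearly constant coverage cannot see the address.

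\begin{lemma}\label{lem:hybrid}
Let $g_\iota$ be finitely many product functions of $(X,Y)$, with weights $w_\iota\ge0$. Suppose that $\sum_\iota w_\iota\le\eps/\tau$ and that $1-\eps\le\sum_\iota w_\iota g_\iota\le1$ everywhere. Then for every $\ell$,
\[
\sum_\iota w_\iota\,\big(\E_{\nu_\ell}\,g_\iota-\E_{\nu_0}\,g_\iota\big)^+\le\frac1{20}.
\]
\end{lemma}

\begin{proof}
Fix a good instance $\gamma$, a vector $\vec\ell$ and a coordinate $i$. For any distribution $p$ on instances, let $\kappa(p)$ be defined like $\nu_{\vec\ell}$, with two changes. First, the $i$th instance is drawn from $p$. Second, the proofs use the witness $s'$ obtained from the tuple of instances by replacing its $i$th entry with $\gamma$. Note that $s'\in A_\bx\cap B_\by$, and that $\kappa(p)$ does not depend on $\ell_i$.

Let $g$ be a product function. Item 3 of Lemma~\ref{lem:hide}, applied for each fixed $(\bx,\by)$, gives
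\[
\E_{\nu_{\vec\ell}}\,g\ \ge\ \E_{\kappa(p_{\ell_i})}\,g-\tau/2 .
\]
Now, under $\kappa(p)$, fix $\omega$ and all the instances except the $i$th. This fixes $s'$. Hence $X$ is a function of $x^i$ alone and $Y$ is a function of $y^i$ alone, so $g$ is a product function of $(x^i,y^i)$. Applying Lemma~\ref{lem:base} and averaging, we obtain
\[
\E_{\nu_{\vec\ell}}\,g\ \ge\ (1-\eps)\,\E_{\kappa(q)}\,g-\tau .
\]

Let $\nu$ and $\nu'$ correspond to two vectors that differ only in coordinate $i$. Both satisfy the last inequality with the same $\kappa(q)$. Therefore
\[
\sum_\iota w_\iota\min\{\E_\nu\,g_\iota,\ \E_{\nu'}\,g_\iota\}\ \ge\ (1-\eps)^2-\eps\ \ge\ 1-3\eps .
\]
Since $\sum_\iota w_\iota\E_\nu\,g_\iota\le1$, it follows that $\sum_\iota w_\iota(\E_\nu\,g_\iota-\E_{\nu'}\,g_\iota)^+\le3\eps$. We pass from $(\ell,\dots,\ell)$ to $(0,\dots,0)$ in $N$ such steps, and $3N\eps\le1/20$.
\end{proof}

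\subsection{The total function}

Let $\cX$ and $\cY$ be the input sets of the address problem, and let $\one_X\in\F^\cX$ and $\one_Y\in\F^\cY$ denote unit vectors. Alice now holds $X$ and a table $U=(U_\ell)_{\ell\in\Z_K}$ of matrices in $\F^{\cX\times\cY}$. Bob holds $Y$ and a table $V$ of the same shape. Define
\[
F_j\big((X,U),(Y,V)\big)=1\iff\text{for some $\ell$, }\ (X,Y)\in D_\ell\ \text{ and }\ U_\ell+V_\ell=\one_X\one_Y^\top ,
\]
and let $F_j=0$ on all other inputs.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
\emph{Item 1.} Run the protocol of Lemma~\ref{lem:address}, and output $0$ if it returns $\bot$. If it returns $\ell$, test the identity $U_\ell+V_\ell=\one_X\one_Y^\top$, and compute the sum of the entries of $U_\ell+V_\ell$ over $D_\ell$. Output $1$ if and only if the test passes and the sum is $1$. These steps add $O(k)$ to the cost.

A $1$-input is accepted with probability at least $1-3\rho$. On a $0$-input, for every $\ell$, either the identity is false, or it is true and the sum is $0$. So a $0$-input is accepted with probability at most $2/|\F|\le\rho$.

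\emph{Item 2.} Suppose that $w$ is such a weighting and that $|w|\le2^L$. We refine each rectangle according to the table cells that it constrains, and then find an address whose cell is rarely constrained.

For a rectangle $R=\mathcal A\times\mathcal B$ and a uniform table $U$, let
\[
\bar a_R(X)=\Pr[(X,U)\in\mathcal A],\qquad a_{R,\ell}(X,U_\ell)=\Pr[(X,U)\in\mathcal A\mid U_\ell].
\]
Let $H_R(X)$ be the set of all $\ell$ with $\E_{U_\ell}\big(\bar a_R(X)-a_{R,\ell}(X,U_\ell)\big)^+>\bar a_R(X)/20$. Define $\bar b_R(Y)$, $b_{R,\ell}(Y,V_\ell)$ and $H'_R(Y)$ likewise for Bob. By Fact~\ref{fact:few},
\begin{equation}\label{eq:H}
\bar a_R(X)\ge2^{-L-7}\quad\Longrightarrow\quad|H_R(X)|\le200(L+7)=K/20,
\end{equation}
and the same holds for Bob.

For each index $\iota=(R,z,H,H')$ with $H,H'\subseteq\Z_K$, put $w_\iota=w_{R,z}$ and
\[
g_\iota(X,Y)=\bar a_R(X)\,\one[H_R(X)=H]\cdot\bar b_R(Y)\,\one[H'_R(Y)=H'].
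\]
The total weight is at most $2^L4^K=\eps/\tau$. The sum $\sum_\iota w_\iota g_\iota(X,Y)$ is the coverage of $w$ averaged over the tables, so it lies in $[1-\eps,1]$. Thus Lemma~\ref{lem:hybrid} applies. Let $m_\ell(\iota)=w_\iota\,\E_{\nu_\ell}\,g_\iota$. This is a measure on the indices, of total mass at most $1$.

By \eqref{eq:H}, the indices with $|H|>K/20$ or $|H'|>K/20$ have $m_0$-mass at most $2\cdot2^L\cdot2^{-L-7}=1/64$. For every other index, $H\cup H'$ contains at most a tenth of $\Z_K$. So we can fix an $\ell$ with $m_0(\ell\in H\cup H')\le\frac1{10}+\frac1{64}$. Lemma~\ref{lem:hybrid} then gives
\[
m_\ell(\ell\in H\cup H')\le\tfrac1{10}+\tfrac1{64}+\tfrac1{20}<0.17 .
\]
If $(X,Y)\sim\nu_\ell$ and the tables are independent and uniform, then $F_j=0$ with probability at least $1-1/|\F|\ge0.99$. Hence $m_\ell(z=0)\ge\frac23\cdot0.99=0.66$, and
\begin{equation}\label{eq:mass}
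m_\ell(z=0\text{ and }\ell\notin H\cup H')\ge0.49 .
\end{equation}

Now change this experiment by setting $V_\ell=U_\ell+\one_X\one_Y^\top$. Given $(X,Y)$, each of $U_\ell$ and $V_\ell$ is still uniform, and the input lies in $R$ with probability $\E[a_{R,\ell}(X,U_\ell)\,b_{R,\ell}(Y,V_\ell)]$. When $\ell\notin H_R(X)\cup H'_R(Y)$, inequality \eqref{eq:prod} shows that this probability is at least $0.9\,\bar a_R(X)\bar b_R(Y)$. By \eqref{eq:mass}, the mean of $w_0$ in the new experiment is at least $0.9\cdot0.49>1/3$. But every input in the new experiment has $F_j=1$, and so has $w_0\le1-2/3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $F$ be block diagonal, with value $0$ outside the blocks. Its blocks are $F_6,\dots,F_k$ and the inner product modulo $2$ on $k$ bits. The players exchange the names of their blocks. If the names agree, they run the protocol of Proposition~\ref{prop:one}, or the trivial protocol for the inner product. Thus $\IC(F,2^{-k})=O(k)$, and Corollary~\ref{cor:free} gives $\log\bprt_\eps(F)=O(k/\eps)$ throughout the stated range.

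For the lower bound, note that a weighting for $F$ restricts to a weighting for each block. If $\eps\le1/64$, choose $j\in\{6,\dots,k\}$ with $\eps\le2^{-j}<2\eps$. Proposition~\ref{prop:one} gives $\log\bprt_\eps(F)\ge k2^j\ge k/(2\eps)$.

If $1/64<\eps\le1/3$, use the inner product block. Correct coverage exceeds incorrect coverage by at least $1/3$ on every input, and every rectangle has discrepancy at most $2^{-k/2}$ under the uniform distribution. Hence $\bprt_\eps(F)\ge2^{k/2}/3$.
\end{proof}

\section{Applications}

\subsection{The partition bound and external information}

To keep the coverage exactly $1$, we replace aborting by an action that the other player does not observe. A player who is about to reveal too much starts imitating the average behaviour under $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\pi$ have error at most $\eps$ under $\mu$. Let $I>I(XY;\Pi)$ and $M=e\,2^{2I/\delta}$. View $\pi$ as a tree whose first step draws the public coins. At every later node $v$, the owner picks a child from a distribution $P_v$ that depends only on $v$ and the owner's input. Let $Q$ be the law of $\Pi$ under $\mu$. Let $Q_v$ be the conditional law under $Q$ of the child of $v$, chosen arbitrarily if $v$ has probability zero.

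Fix Alice's input. Let $r_v$ be the product of the ratios $P/Q$ of her moves on the path to $v$; it may be infinite. Call $v$ \emph{high} if $r_v>M$. At a node $v$ of hers, let $h_v$ be the probability under $P_v$ of a high child.

We modify her strategy at $v$ as follows. If the sum of $h$ over her earlier nodes exceeds $1$, she \emph{retires}. Otherwise she samples a child from $P_v$. She moves there if it is not high, and retires if it is. From the node at which she retires onward, including that node, she moves according to $Q$. Bob's strategy is modified in the same way.

\emph{Size.} Fix a transcript $t$, and let $q_A(t)$ be the product of the $Q$-probabilities of Alice's moves in it. We split the probability that she makes all these moves according to when she retires. Retiring at $v$ after sampling a high child contributes at most $Mh_v\,q_A(t)$, and the relevant values $h_v$ sum to at most $2$. The other two cases are that she never retires and that she retires by the first rule. At most one of these is possible along $t$, and it contributes at most $Mq_A(t)$. The total is at most $3Mq_A(t)$, and the analogous bound holds for Bob.

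So the modified protocol produces $t$ with probability $9M^2Q(t)\,g_t(x,y)$ for some product function $g_t$. Write each $g_t$ as an average of rectangles, and label them by the output of $t$. This gives a weighting of size at most $9M^2$, with coverage exactly $1$, that has the same error as the modified protocol.

\emph{Error.} Draw $(X,Y)\sim\mu$ and couple the two protocols until someone retires. In the original run, let $v^*$ be the first node that is high for Alice, or the leaf if there is none. Let $p_A=\Pr[v^*\text{ is high}]$. The sum of $h_v$ over her nodes before $v^*$ has mean $p_A$. By Markov's inequality, Alice is the first to retire with probability at most $2p_A$.

Let $I_A$ be the expected sum of $D(P_v\|Q_v)$ over her nodes in the original run. Define $p_B$ and $I_B$ similarly for Bob. The chain rule gives $I_A+I_B=I(XY;\Pi)$. Since divergences are nonnegative, $\E\log r_{v^*}\le I_A$. Since $1/r_v$ is a supermartingale along the run, $\E[1/r_{v^*}]\le1$. Hence
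\[
p_A\ln(M/e)\ \le\ \E\,\phi(r_{v^*})\ \le\ I_A\ln2 ,
\]
that is, $2p_A\le\delta I_A/I$. The error therefore grows by at most $2p_A+2p_B\le\delta$.

We conclude that $\log\prt^\mu_{\eps+\delta}(f)\le\log(9M^2)\le4I/\delta+7$. Taking the infimum over $\pi$ and $I$ completes the proof.
\end{proof}

\subsection{The partition bound and internal information}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
We have $\IC(F,1/4)\le\IC(F,2^{-k})=O(k)$. A weighting that is feasible for $\prt_{1/3}(F)$ has coverage $1$ and correct coverage at least $2/3$ on the block $F_k$. So Proposition~\ref{prop:one} gives $\log\prt_{1/3}(F)\ge k2^k$. Choose $\mu$ with $\prt^\mu_{1/3}(F)=\prt_{1/3}(F)$. Theorem~\ref{thm:ext} with $\delta=1/12$ gives
\[
\ICe(F,1/4)\ \ge\ \ICe_\mu(F,1/4)\ \ge\ (k2^k-7)/48 .\qedhere
\]
\end{proof}

Neither gap can be more than exponential. Both larger quantities are at most of the order of the communication complexity, which is at most exponential in the information complexity \cite{Bra15}.

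\subsection{Error reduction for rectangle bounds}

Theorem~\ref{thm:tight} shows that reducing the error of the relaxed partition bound to $\eps$ can multiply its logarithm by $\Omega(1/\eps)$. The same is true of the smooth rectangle bound \cite{JK10}. Recall that $\srec^z_\eps(f)$ is the least total weight of rectangles that cover each $z$-input with weight in $[1-\eps,1]$ and each other input with weight at most $\eps$.

It is shown in \cite{KLLRX12} that $\srec^z_\eps\le\bprt_\eps$. Conversely, for a total Boolean function, adding the solutions for $z=0$ and $z=1$ and dividing by $1+\eps$ shows that $\bprt_{2\eps}\le\srec^0_\eps+\srec^1_\eps$. Hence, for large $k$,
\[
\max_z\,\log\srec^z_\eps(F)=\Theta(k/\eps)\qquad\text{for all }\eps\in[2^{-k},1/6].
\]
A failure of error reduction for partial functions was shown by G\"o\"os et al.\ \cite{GLMWZ16}.

\section{Conclusions and open problems}

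The loss in passing from the relaxed partition bound to internal information complexity is linear in the error, both for a fixed distribution and in the prior-free setting. The relaxation is necessary for internal information and unnecessary for external information.

Some finer questions remain. We have not determined the optimal logarithmic terms in Theorem~\ref{thm:main}. Our examples for its leading constant use a large output set, so a better constant may hold for Boolean functions. The input length of $F$ is a tower of exponentials in $k$ of constant height, and we do not know how short it can be made. Finally, for $\eps$ far below $2^{-k}$, we do not know whether a function with $\IC(f,\eps)=O(k)$ can have $\log\bprt_\eps(f)\ge2^{\Omega(k)}\log(1/\eps)$.

\end{document}
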